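\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\up}{\mathbf{p}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\title{On almost prime solutions to forms of arbitrary degrees in many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\FF$ be a system of integral forms of degrees at most $d$ in $s$ variables. We count its zeros in $[-N,N]^s$ with coordinates $x_i=y_ip_i$, where the $p_i$ are primes and the multipliers $y_i$ are bounded. For $R$ forms of odd degrees, Magyar found $\gg N^{s-D}$ such zeros with $D=D(R,d)$. We remove the parity hypothesis: for any system, every integer zero outside a cone of codimension $K$ can serve as the vector of multipliers, with $D=D(d,K)$. Hence the lower bound holds exactly when the Zariski closure of the rational zeros has bounded codimension, and in odd degrees the multipliers may be taken to be $O(\|\FF\|^\eps)$. We also show that in odd degrees all but $(2R)^{C(d)}$ of the primes can be prescribed freely, and that $D=10^6R^2$ is admissible for cubic forms.
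\end{abstract}

\maketitle

\section{Introduction.}

Birch \cite{Bi} proved that $R$ rational forms of odd degrees at most $d$ have a common non-trivial zero once the number of variables $s$ is large in terms of $R$ and $d$. Schmidt showed that such a zero can be taken small \cite{S80}, and that there are $\gg N^{s-D}$ zeros in $[-N,N]^s$ with $D=D(R,d)$ \cite{S85}. Recently Lampert, Snowden and Ziegler \cite{LSZ} obtained Birch's theorem with a number of variables polynomial in $R$. For cubic forms Dietmann and Wooley \cite{DW} proved that $s>30R^2$ is enough.

Prime solutions of systems of large rank were counted by Cook and Magyar \cite{CM} and by Yamagishi \cite{Ya}, and the rank conditions were relaxed in \cite{LZ,LX}. Without a rank condition one has to allow fixed multiples of primes. Br\"udern, Dietmann, Liu and Wooley \cite{BDLW} found solutions of this shape for odd degrees by combining Birch's theorem with the Green--Tao theorem. See also \cite{RM2} for zeros of cubic systems with boundedly many prime factors. Magyar \cite{Ma} then proved that Schmidt's lower bound persists for bounded multiples of primes.

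Magyar's theorem is confined to odd degrees, it does not estimate the multipliers, and its exponent $D$ comes from a regularization with bounds of recursive type. The purpose of this paper is to improve it in each of these three respects.

\section{Main results.}

Let $\FF$ be a finite system of forms of positive degrees in $\Z[x_1,\dots,x_s]$, and let $\|\FF\|$ be the largest absolute value of a coefficient. For $\uy\in\Z^s$, let $\NN_\FF(N;\uy)$ be the number of zeros $\ux\in[-N,N]^s$ of $\FF$ of the shape $x_i=y_ip_i$ with all $p_i$ prime. Let $\NN_\FF(N,Y)$ be the number of zeros in this box which have that shape for some $\uy$ with $|\uy|\le Y$. Implied constants may depend on $\FF$ and $\uy$ unless stated otherwise, and lower bounds are meant for large $N$. Powers of $\log N$ can be absorbed by increasing $D$ by one, so the theorem of \cite{Ma} reads $\NN_\FF(N,Y_\FF)\gg N^{s-D(R,d)}$.

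Our first result makes no assumption on the parity, the rank or the number of the forms.

\begin{thm}\label{A}
For all $d,K\ge1$ there is $D=D(d,K)$ with the following property. For every system $\FF$ of forms of degrees at most $d$ there is a Zariski closed cone $E\subseteq\C^s$, empty or of codimension at least $K$, such that every integer zero $\uy\notin E$ of $\FF$ satisfies
\[
\NN_\FF(N;\uy)\gg N^{s-D}.
\]
\end{thm}

Let $\kappa(\FF)$ be the codimension in $\C^s$ of the Zariski closure of the rational zeros of $\FF$. This quantity decides whether the conclusion of Magyar's theorem holds.

\begin{cor}\label{crit}
Let $\FF$ have degrees at most $d$. Then $\NN_\FF(N,Y)\gg N^{s-D}$ for some $Y$, with $D$ depending only on $d$ and $\kappa(\FF)$. Conversely, any such bound forces $\kappa(\FF)\le D$.
\end{cor}

In odd degrees Birch's theorem, applied on a generic rational subspace, bounds $\kappa(\FF)$ in terms of $R$ and $d$. This recovers the theorem of \cite{Ma}. Since any sufficiently general zero may be used as $\uy$, we can also control the multipliers.

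\begin{cor}\label{small}
Let $\eps>0$. There are $D=D(R,d,\eps)$ and $C=C(s,R,d,\eps)$ such that every system of $R$ non-zero forms of odd degrees at most $d$ satisfies
$\NN_\FF(N,C\|\FF\|^\eps)\gg N^{s-D}$.
\end{cor}

A positive power of $\|\FF\|$ is needed. If $q$ is a power of $2$, the first non-zero coordinate of a zero of $x_1+qx_2+\dots+q^{s-1}x_s$ is divisible by $q$. Its multiplier is therefore at least $\frac12\|\FF\|^{1/(s-1)}$ in absolute value.

The exponents above are still of recursive type. The next theorem gives a polynomial exponent in odd degrees, together with a conclusion stronger than a count.

\begin{thm}\label{B}
Let $\FF$ consist of $R$ forms of odd degrees at most $d$. There are a set $J\subseteq[s]$ with $|J|\le(2R)^{C(d)}$, integers $y_j$ $(j\in J)$ and a positive integer $M$ such that the following holds. For every choice of integers $n_i$ $(i\notin J)$ there are primes $p_j\ll1+\max|n_i|$ $(j\in J)$ for which
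\[
x_i=Mn_i\quad(i\notin J),\qquad x_j=y_jp_j\quad(j\in J)
\]
is a zero of $\FF$. In particular $\NN_\FF(N,Y)\gg(N/\log N)^{s-|J|}$ for some $Y$.
\end{thm}

The factor $M$ cannot be dropped. If $q_1,\dots,q_s$ are distinct primes, then $\sum x_i/q_i^2=0$ implies $q_i^2\mid x_i$ for every $i$.

For cubic forms the exponent has the order of the bound of \cite{DW} for the existence of a single integer zero.

\begin{thm}\label{C}
If $\FF$ consists of $R$ forms of degrees $1$ or $3$, then $\NN_\FF(N,Y)\gg N^{s-10^6R^2}$ for some $Y$.
\end{thm}

Taking $R$ copies, in disjoint variables, of a form of degree $d$ in $d^2$ variables with no non-trivial $p$-adic zero shows that $D\ge d^2R$ is necessary. The natural goal in odd degrees is thus $D=O_d(R)$. This would give Birch's theorem in linearly many variables, and we do not prove it. Nor do we obtain a polynomial dependence on $K$ in Theorem \ref{A}.

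For Theorem \ref{A} we regularize the system, but prescribe for the auxiliary forms the values they take at a multiple of $\uy$, instead of making them vanish. Then $(1,\dots,1)$ satisfies all local conditions at once. For Theorem \ref{B} we change a few coordinates of a given point until it lies on an affine plane of zeros of fixed direction, and find primes on that plane. For Theorem \ref{C} we count five-dimensional spaces of zeros of large height, and show that at least half of them contain many almost prime points.

\section{The main ingredients of the proofs.}

The \emph{strength} of a rational form $f$ is the least $h$ such that $f=\sum_{i\le h}u_iv_i$ with rational forms $u_i,v_i$ of positive degrees. It is at least half the codimension of $\{\nabla f=0\}$, and it drops by at most one on restriction to a hyperplane. For a system $\GG$ let $\GG^{(\ell)}$ be the list of its forms of degree $\ell$, and put $r_\ell=|\GG^{(\ell)}|$ and $R_\ell=\sum_{j\ge\ell}r_j$. A \emph{combination} is a linear combination whose coefficients are not all zero; they are rational unless we say otherwise.

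We use two regularity lemmas, both proved in the Appendix. The first is a variant of those of Schmidt \cite{S85} and Cook--Magyar \cite{CM}.

\begin{prop}\label{reg1}
Let $H:\N\to\N$, and let $\FF$ consist of $R$ forms of degrees at most $d$. There are $J\subseteq[s]$ and a system $\GG$ of rational forms of degrees at most $d$, with $n:=|J|+|\GG|\le C(R,d,H)$, such that:
\begin{enumerate}
\item each form of $\FF$ is a polynomial in the $x_j$ $(j\in J)$ and the forms of $\GG$;
\item for $\ell\ge2$, every combination of $\GG^{(\ell)}$ has strength at least $H(n)$;
\item every combination of $\GG^{(1)}$ has at least $H(n)$ non-zero coefficients outside $J$.
\end{enumerate}
\end{prop}

The \emph{relative strength} $h_\ell(\GG)$ is the least strength of a form of degree $\ell$ which is congruent to a combination of $\GG^{(\ell)}$ modulo the ideal generated by the forms of $\GG$ of lower degree. It is infinite if $r_\ell=0$, or if $\ell=1$ and the linear forms are independent. The second lemma combines \cite[Proposition 2.4]{LSZ} with the treatment of linear forms in \cite[Section 4]{Ma}.

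\begin{prop}\label{reg2}
Let $B'\ge1$, and let $\FF$ consist of $R$ forms of odd degrees at most $d$. There are $J_0\subseteq[s]$ and a system $\GG$ of rational forms of odd degrees at most $d$ in the variables outside $J_0$, with $|J_0|+|\GG|\le(2R)^{C(d,B')}$, such that:
\begin{enumerate}
\item every zero of $\GG$, extended by zeros on $J_0$, is a zero of $\FF$;
\item $h_\ell(\GG)>(R_\ell+2)^{B'}$ for all $\ell$;
\item every combination of $\GG^{(1)}$ has more than $2r_1$ non-zero coefficients.
\end{enumerate}
\end{prop}

The \emph{Birch rank} of $r$ forms of degree $\ell\ge2$ is the codimension of the set where their Jacobian matrix has rank less than $r$. Baily and Lampert \cite[Lemma 2.12]{BL} proved that if it equals $b$, then some combination has strength $O_\ell(r(b+r))$. So Yamagishi's theorem may be stated in terms of strength, as in \cite[Section 3]{Ma}.

\begin{thm}[Yamagishi \cite{Ya}]\label{Ya}
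Let $\GG$ be a system of at most $n$ rational forms of degrees at most $d$, not all linear, in $m$ variables. There is $H_0=H_0(n,d)$ for which the following holds. Suppose that all combinations of $\GG^{(\ell)}$ have strength at least $H_0$ when $\ell\ge2$, and at least $H_0$ non-zero coefficients when $\ell=1$. Suppose also that $\GG$ has non-singular zeros in $(0,1)^m$ and in $(\Z_p^\times)^m$ for every $p$. Then $\GG$ has $\gg N^{m-\sum\ell r_\ell}(\log N)^{-m}$ zeros in primes up to $N$.
\end{thm}

\begin{thm}[Lampert--Snowden--Ziegler {\cite[Theorems 1.4, 1.5, Lemma 3.5]{LSZ}}]\label{LSZ}
There is an integer $B=B(d)$ such that, if $\GG$ consists of rational forms of odd degrees at most $d$ and $h_\ell(\GG)>(R_\ell+2)^B$ for all $\ell$, then the ideal $(\GG)$ is prime and the rational zeros are Zariski dense in its variety.
\end{thm}

For a cubic form $f$ over a field $k$, let $h_k(f)$ be the least codimension of a $k$-subspace on which $f$ restricts to the zero polynomial. This is the strength of $f$ over $k$.

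\begin{thm}[Rydin Myerson {\cite[Theorem 1.3, Proposition 1.1]{RM}}]\label{RM}
Suppose that every complex combination $f$ of $r$ integral cubic forms in $n$ variables has $h_\C(f)>24r$. Then the forms have $(c+o(1))P^{n-3r}$ common integer zeros in $[-P,P]^n$. Moreover $c>0$ if they have a non-singular zero over every $\Q_p$.
\end{thm}

The hypothesis in \cite{RM} concerns the codimension of $\{\nabla f=0\}$, which is at least $h_\C(f)$ by \cite[Lemma 2.2]{DW}. It follows that the Jacobian matrix drops rank only in codimension greater than $23r$, so the forms define a reduced complete intersection. There is also a non-singular real zero, since a generic real subspace of dimension $r+1$ contains a non-trivial zero and no non-zero singular point.

Finally we need two facts about the von Mangoldt function $\Lambda$.

\begin{thm}[Green--Tao--Ziegler \cite{GT,GT2,GTZ}]\label{GTZ}
Let $\psi_1,\dots,\psi_k:\Z^2\to\Z$ be affine forms with fixed, non-zero, pairwise independent linear parts and constant terms $O(N)$. If they are positive on a convex set $\Omega\subseteq[-O(N),O(N)]^2$, then, uniformly in the constant terms,
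\[
\sum_{u\in\Omega\cap\Z^2}\prod_j\Lambda(\psi_j(u))=\operatorname{vol}(\Omega)\prod_p\beta_p+o(N^2).
\]
Here $\beta_p$ is $(1-1/p)^{-k}$ times the proportion of $u$ modulo $p$ with $p\nmid\prod_j\psi_j(u)$.
\end{thm}

\begin{thm}[Leng {\cite[Section 5]{Le}}]\label{Leng}
Put $z=\exp((\log X)^{1/10})$ and $\Lambda_z(n)=\prod_{p<z}\frac p{p-1}1_{p\nmid n}$. For all $k\ge2$ and $A>0$ we have $\|\Lambda-\Lambda_z\|_{U^k[X]}\ll_{k,A}(\log X)^{-A}$.
\end{thm}

This rests on the inverse theorem of \cite{LSS}, and it is ineffective because Siegel's theorem is used.

\section{Regularity and the exceptional set of multipliers.}

\begin{proof}[Proof of Theorem \ref{A}]
Put $q=x_1^2+\dots+x_s^2$. The form $F=\sum_{f\in\FF}f^2q^{d-\deg f}$ has degree $2d$ and the same real zeros as $\FF$. Apply Proposition \ref{reg1} to the pair $(F,q)$, with $H$ growing fast enough in terms of $d$ and $K$. We obtain $J$ and $\GG$ with $n=|J|+|\GG|\le C=C(d,K)$. Put
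\[
D=(2d+1)C+K+1.
\]
If $s\le D$ we take $E=\emptyset$, and the single zero $2\uy$ suffices. So let $s>D$. Then $\GG$ contains a non-linear form, as $q$ is not a polynomial in fewer than $s$ linear forms.

For $S\subseteq[s]$ with $|S|<K$, let $E_S$ be the cone on which the matrix
\[
\big(\partial g/\partial x_i\big)_{g\in\GG,\ i\notin J\cup S}
\]
has rank less than $|\GG|$. Let $E$ be the union of the $E_S$ and of the set of points with at least $K$ zero coordinates.

We check that $\dim E_S\le s-K$. By the theorem of Baily and Lampert we may assume that each non-empty $\GG^{(\ell)}$ with $\ell\ge2$ has Birch rank at least $2n+2K$. Fix $0\ne\la\in\C^{\GG}$ and consider
\[
X_\la=\{\ux:\ \partial_i(\la\cdot\GG)(\ux)=0\text{ for all }i\notin J\cup S\}.
\]
Let $g_\la$ be the homogeneous part of $\la\cdot\GG$ of highest degree. If $g_\la$ is linear then $X_\la$ is empty, because by (3) the linear forms stay independent when the variables in $J\cup S$ are removed. Otherwise, by considering points at infinity, $\dim X_\la$ is at most the dimension of the cone $\{\partial_ig_\la=0\ (i\notin J\cup S)\}$. At most $n+K$ further forms cut this cone down to $\{\nabla g_\la=0\}$. Hence $\dim X_\la\le s-n-K$. Since $\la$ varies in a space of dimension at most $n$, we get $\dim E_S\le s-K$.

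Now let $\uy\notin E$ be an integer zero of $\FF$. Put $S=\{i:y_i=0\}$ and $I=[s]\setminus(J\cup S)$, so that $|S|<K$. For $\up=(p_0,(p_i)_{i\in I})$ define $\ux(\up)$ by
\[
x_i=y_ip_i\quad(i\in I),\qquad x_i=y_ip_0\quad(i\notin I).
\]
Let $\GG_\uy$ be the system of forms
\[
g_\uy(\up)=g(\ux(\up))-g(\uy)\,p_0^{\deg g}\qquad(g\in\GG).
\]
If $\GG_\uy(\up)=0$, then the forms of $\GG$ and the coordinates in $J$ take the same values at $\ux(\up)$ and at $p_0\uy$. By (1), $F(\ux(\up))=F(p_0\uy)=0$.

On putting $p_0=0$, the system $\GG_\uy$ becomes the restriction of $\GG$ to $\Q^I$, up to scaling the variables. So it satisfies the rank hypotheses of Theorem \ref{Ya} provided that $H(n)\ge H_0(n,2d)+n+K$. The point $\mathbf1=(1,\dots,1)$ is a zero of $\GG_\uy$. It is non-singular, since $\partial g_\uy/\partial p_i(\mathbf1)=y_i\partial_ig(\uy)$ for $i\in I$ and $\uy\notin E_S$. Thus $\mathbf1$ and $\frac12\mathbf1$ supply all the local conditions.

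Theorem \ref{Ya} gives $\gg N^{|I|+1-2dn}(\log N)^{-s-1}$ prime zeros $\up$ with $|\ux(\up)|\le N$. Each point $\ux(\up)$ arises from at most $N$ of them, and $|I|\ge s-n-K$. Hence $\NN_\FF(N;\uy)\gg N^{s-D}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{crit}]
For $K=\kappa(\FF)+1$ the cone $E$ cannot contain all rational zeros, so it misses an integer zero. Conversely, a variety of dimension $s-\kappa$ has $O(N^{s-\kappa})$ integer points in $[-N,N]^s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{small}]
In this proof constants depend only on $s,R,d,\eps$. Schmidt \cite{S80} proved that for some $K=K(R,d,\eps)$, any system $\FF'$ of $R$ integral forms of odd degrees at most $d$ in $K$ variables has a non-trivial integer zero of size $O(\max(1,\|\FF'\|)^\eps)$. Apply Theorem \ref{A} with this $K$. If $s\le D$ the zero solution suffices, so let $s>D$.

The cone $E$ constructed above is defined by forms of degree $O(1)$. By B\'ezout's theorem each of its linear sections has $O(1)$ irreducible components, so some rational hyperplane of height $O(1)$ contains none of the components of positive dimension. After at most $s-K$ such cuts we reach a subspace meeting $E$ only at the origin. It contains $K$ independent integer vectors of size $O(1)$. Schmidt's theorem on their span gives a zero $\uy\notin E$ with $|\uy|\ll\|\FF\|^\eps$.
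\end{proof}

\section{Prescribing the coordinates in odd degrees.}

In this section $N\ge1$ is an integer. We write $O^*(N^j)$ for a rational number of size $O(N^j)$ with denominator $O(1)$. A polynomial has \emph{weight $\ell$} if its degree is at most $\ell$ and its coefficients of degree $j$ are $O^*(N^{\ell-j})$. A \emph{shift} is a vector with entries $O^*(N)$. Translation by a shift preserves weight. For $k\le m$ we identify $\Q^k$ with the span of the first $k$ coordinate vectors of $\Q^m$.

\begin{lem}\label{shift}
Let $r,k,\ell\ge1$. Put $k_0=k$, $k_j=k_{j-1}+r\ell k_{j-1}^{j-1}$ and $m=k_\ell$. There are integral forms $\tau_1,\dots,\tau_r$ of degree $\ell$ in $t_1,\dots,t_m$, independent of $N$, with the following property. If $P_1,\dots,P_r$ have weight $\ell$ and parts of degree $\ell$ equal to $\tau_1,\dots,\tau_r$, then they all vanish on $w+\Q^k$ for some shift $w\in\Q^m$.
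\end{lem}

\begin{proof}
For $1\le j\le\ell$ choose distinct variables $z_{a,\mu,i}$ among those with index in $(k_{j-1},k_j]$. Here $1\le a\le r$, $0\le i\le\ell-j$, and $\mu$ runs over the monomials of degree $j-1$ in the first $k_{j-1}$ variables. Put
\[
\Phi_{j,a}=\sum_{\mu}\sum_{i=0}^{\ell-j}N^iz_{a,\mu,i}\,\mu,\qquad\Phi_{0,a}=0,\qquad\tau_a=\Phi_{\ell,a}.
\]
Each $\Phi_{j,a}$ is a form of degree $j$ and weight $\ell$. We claim that, after translation by a shift, the restriction of every $P_a$ to $\Q^{k_j}$ is $\Phi_{j,a}$ plus terms of degree less than $j$. The case $j=\ell$ is the hypothesis, and the case $j=0$ is the conclusion.

Assume the claim for some $j\ge1$. Translate by a vector with entries $w_{a,\mu,i}$ at the variables $z_{a,\mu,i}$ of stage $j$ and zeros elsewhere, and restrict to $\Q^{k_{j-1}}$. The resulting polynomial has degree at most $j-1$. Its coefficient at $\mu$ is $c_{a,\mu}+\sum_iN^iw_{a,\mu,i}$, where $c_{a,\mu}$ is the coefficient of $\mu$ in $P_a$. Both $c_{a,\mu}$ and the coefficient of $\mu$ in $\Phi_{j-1,a}$ are $O^*(N^{\ell-j+1})$. Expanding their difference in base $N$, with the fractional part included in the lowest digit, gives the required $w_{a,\mu,i}=O^*(N)$.
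\end{proof}

The next lemma produces directions along which the leading parts are these special forms. The specialization in its proof is that of \cite[Lemma 3.11]{LSZ}.

\begin{lem}\label{univ}
Let $\GG$ consist of rational forms of odd degrees at most $d$ in $n$ variables. Let $m_1\ge m_3\ge\dots\ge2$, and suppose that $h_\ell(\GG)>(R_\ell m_\ell^d+2)^B$ for all odd $\ell\le d$. For $g\in\GG^{(\ell)}$ let $\tau_g$ be a rational form of degree $\ell$ in $m_\ell$ variables, possibly zero. Then there are $v_1,\dots,v_{m_1}\in\Q^n$ with
\begin{equation}\label{type}
g(t_1v_1+\dots+t_{m_\ell}v_{m_\ell})=\tau_g(t)\qquad(g\in\GG^{(\ell)},\ \ell\le d).
\end{equation}
If every combination of $\GG^{(1)}$ has at least three non-zero coefficients, we may also require that $v_{1i}\ne0$ for all $i$ and $v_{1i}v_{2j}\ne v_{1j}v_{2i}$ for all $i\ne j$.
\end{lem}

\begin{proof}
Let $g^e(v)$ and $\tau_{g,e}$ be the coefficients of $t^e$ on the two sides of \eqref{type}. Let $\GG^*$ consist of the forms $g^e(v)-\tau_{g,e}z^\ell$ in the variables $v,z$. At most $R_\ell m_\ell^d$ of them have degree at least $\ell$. The substitution $z=0$, $v_k=\la_k\ux$ takes such a form to $\binom\ell e\la^eg(\ux)$. For suitable rational $\la$ it takes a given combination of $\GG^{*(\ell)}$ to a combination of $\GG^{(\ell)}$, and it respects the ideals generated in lower degrees. So $h_\ell(\GG^*)\ge h_\ell(\GG)$, and Theorem \ref{LSZ} applies to $\GG^*$. Consequently, given finitely many polynomials outside the ideal $(\GG^*)$, there is a rational zero of $\GG^*$ at which none of them vanishes.

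The same substitution shows that $z$ is not a combination of the linear forms of $\GG^*$. So there is a rational zero with $z\ne0$, and we divide it by $z$.

Under the last hypothesis, each coordinate is non-zero and any two coordinates are independent on the kernel of $\GG^{(1)}$. Hence $v_{1i}$ and $v_{1i}v_{2j}-v_{1j}v_{2i}$ do not vanish identically on the kernel of $\GG^{*(1)}$. As $\GG^*$ contains no quadratic forms, they lie outside $(\GG^*)$ too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We may take $d$ odd. Apply Proposition \ref{reg2} with $B'$ large in terms of $d$. Set $y_j=0$ for $j\in J_0$ and discard these coordinates. Put $m_{d+2}=2$. For $\ell=d,d-2,\dots,1$, let $m_\ell$ and the forms $\tau_g$ $(g\in\GG^{(\ell)})$ be given by Lemma \ref{shift} with $r=r_\ell$ and $k=m_{\ell+2}$. If $r_\ell=0$ we put $m_\ell=m_{\ell+2}$. Then $m_\ell$ and $\theta_\ell:=(R_\ell m_\ell^d+2)^B$ are at most $(R_\ell+2)^{O_d(1)}$, with an exponent independent of $B'$.

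\emph{Step 1: a small set of coordinates.} Fix $\ell\ge3$ with $r_\ell>0$, and put $b=2^\ell\theta_\ell+1$ and $m=\ell r_\ell b$. Take variables $t_{g,k,i}$ with $g\in\GG^{(\ell)}$, $k\le b$ and $i\le\ell$. Since $B'$ is large, Lemma \ref{univ} applies to the forms of $\GG$ of degree at most $\ell$, with all its dimensions equal to $m$. It gives $m$ vectors on whose span the forms of lower degree vanish, while each $g\in\GG^{(\ell)}$ becomes $\sum_k\prod_it_{g,k,i}$.

In these restrictions the coefficient of a squarefree monomial is linear in each vector that it involves, and there are at most $R_1m^d$ such coefficients. We may therefore replace the vectors, one after another, by vectors with at most $R_1m^d$ non-zero entries, without changing any of these coefficients.

Let $J_1$ be the union of the supports so obtained, over all $\ell$, together with three disjoint sets of $r_1$ coordinates on each of which $\GG^{(1)}$ has full rank. Such sets exist by Proposition \ref{reg2}(3). Put $J=J_0\cup J_1$, so that $|J|\le(2R)^{C(d)}$, and let $\GG'$ be the restriction of $\GG$ to $\Q^{J_1}$. Every combination of its linear forms has at least three non-zero coefficients.

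We claim that $h_\ell(\GG')>\theta_\ell$. Suppose that on $\Q^{J_1}$ a combination $\sum c_gg$ is a sum of $h$ products modulo the forms of lower degree. Substitute the sparse vectors, and keep the terms which have degree one in each of the $\ell$ groups of variables indexed by $i$. The forms of lower degree contribute nothing, because their squarefree coefficients vanish. So $\sum_gc_g\sum_k\prod_it_{g,k,i}$ has strength at most $2^\ell h$. Its singular locus has codimension at least $2b$, whence $2^\ell h\ge b$. This proves the claim.

Lemma \ref{univ}, applied to $\GG'$, now gives $v_1,\dots,v_{m_1}\in\Q^{J_1}$ satisfying \eqref{type}, with the $v_{1j}$ non-zero and the ratios $v_{2j}/v_{1j}$ distinct for $j\in J_1$. These vectors depend only on $\FF$.

\emph{Step 2: an affine plane of zeros.} Given the $n_i$, take $N\asymp1+\max|n_i|$ larger than a suitable constant. Start from the point $\ux$ with $x_i=n_i$ outside $J$ and zeros on $J_1$. Let $V_k$ be the span of $v_1,\dots,v_k$. For $\ell=1,3,\dots,d$ in turn, the polynomials
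\[
g(\ux+t_1v_1+\dots+t_{m_\ell}v_{m_\ell})\qquad(g\in\GG^{(\ell)})
\]
have weight $\ell$ and leading parts $\tau_g$. By Lemma \ref{shift} we can add to $\ux$ a shift lying in $V_{m_\ell}$, after which $\GG^{(\ell)}$ vanishes on $\ux+V_{m_{\ell+2}}$. All later moves stay in this affine space. At the end $\GG$ vanishes on $\ux+V_2$, the entries of $\ux$ are $O^*(N)$, and still $x_i=n_i$ outside $J$.

\emph{Step 3: primes.} Let $(y_j)_{j\in J_1}$ be a non-zero integral multiple of $v_1$, and put $k=|J_1|$. Since all denominators are bounded, there is $M$, independent of the $n_i$, such that all $Mv_{2j}/y_j$ and $Mx_j/y_j$ with $j\in J_1$ are integers divisible by $k!$. Put
\[
\psi_j(u)=u_1+\frac{Mv_{2j}}{y_j}u_2+\frac{Mx_j}{y_j}\qquad(j\in J_1).
\]
The point with coordinates $y_j\psi_j(u)$ on $J_1$ and $Mn_i$ outside $J$ lies on $M\ux+V_2$, so it is a zero of $\GG$. The linear parts of the $\psi_j$ are pairwise independent. We may assume $k\ge1$. Then $\beta_p\ge1$ for $p\le k$, and $\beta_p\ge(1-k/p)(1-1/p)^{-k}$ for $p>k$, so $\prod_p\beta_p\gg1$ uniformly. Apply Theorem \ref{GTZ} on $[CN,2CN]\times[0,N]$ with $C$ large. Proper prime powers contribute $o(N^2)$, so for some $u$ all $\psi_j(u)$ are primes of size $O(N)$.

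The last assertion of the theorem follows by letting the $n_i$ run over primes.
\end{proof}

\section{Non-singular $p$-adic solutions of cubic systems.}

Call a system $\GG$ of $r$ integral cubic forms in $n$ variables \emph{$K$-stable} if the following holds: whenever the forms $\la\cdot\GG$, for $\la$ in a $k$-dimensional subspace of $\Q^r$, vanish on a common rational subspace of codimension $h$, we have $h\ge Kk$.

\begin{prop}\label{local}
If $\GG$ is $432r$-stable, then $h_\C(f)\ge144r$ for every complex combination $f$, and $\GG$ has a non-singular zero over every $\Q_p$.
\end{prop}

Dietmann and Wooley \cite{DW} prove the analogous statement for systems which are semistable in the sense of invariant theory. Their reduction to that case may lose a positive proportion of the variables, which we cannot afford. We follow their plan, including the use of analytic rank and of zeros modulo $4$, but replace invariant theory by the next lemma.

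\begin{lem}\label{lattice}
Let $\GG$ be $K$-stable. Let $L\subseteq\Z^n$ and $\Gamma\supseteq\Z^r$ be lattices of full rank such that $\la\cdot\GG$ has integer coefficients in a basis of $L$ for every $\la\in\Gamma$. Then $[\Gamma:\Z^r]^{K/3}\ll_{\GG,K}[\Z^n:L]$.
\end{lem}

\begin{proof}
By Minkowski's second theorem there are independent $a_1,\dots,a_n\in L$ and $\la_1,\dots,\la_r\in\Gamma$ with $\prod|a_i|\ll[\Z^n:L]$ and $\prod|\la_j|\ll[\Gamma:\Z^r]^{-1}$. The coefficient of $t_it_kt_l$ in $\la_j\cdot\GG(\sum t_ia_i)$ is an integer of size at most $C|\la_j||a_i||a_k||a_l|$. So for $X\ge1$ the forms $\la_j\cdot\GG$ with $C|\la_j|X^3<1$ vanish on the span of the $a_i$ with $|a_i|\le X$. By stability,
\[
\#\{i:|a_i|>X\}\ge K\,\#\{j:(C|\la_j|)^{-1/3}>X\}.
\]
Integrate against $dX/X$ over $X\ge1$. As $|a_i|\ge1$, this gives $\sum\log|a_i|\ge-\frac K3\sum\log(C|\la_j|)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
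Bases of a pair $(L,\Gamma)$ as in the lemma give an integral system equivalent to $\GG$ over $\Q$. Suppose that, for some $\la\in\Gamma\setminus p\Gamma$, the reduction of $\la\cdot\GG$ is the zero polynomial on a subspace of $L/pL$ of codimension $h$. Then we may replace $L$ by the preimage of this subspace, and $\Gamma$ by $\Gamma+\Z\la/p$. This multiplies the two indices by $p^h$ and $p$ respectively.

If a complex combination has strength $h$, then such a decomposition exists over a number field, and hence over $\F_p$ for infinitely many $p$. One replacement and Lemma \ref{lattice} give $p^{144r}\ll p^h$, so $h\ge144r$.

Now fix $p$, and make replacements with $h\le108r$ for as long as possible. By Lemma \ref{lattice} this stops. We may thus assume that
\begin{equation}\label{model}
h_{\F_p}(f)>108r\quad\text{for every combination $f$ of $\GG$ over $\F_p$.}
\end{equation}
Let $H_f$ be the Hessian matrix of such an $f$. The trilinear form $T(x,y,z)=y^{\mathsf T}H_f(x)z$ is symmetric, and
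\begin{equation}\label{grad}
\nabla f(x+y)=\nabla f(x)+H_f(x)y+\nabla f(y).
\end{equation}
Let $p^{-a}$ be the proportion of pairs $(x,y)$ with $H_f(x)y=0$; thus $a$ is the analytic rank of $T$. The slice rank of $T$ is at most $5a$ by \cite[Corollary 1.5]{MZ} (see also \cite[Section 4.2]{DW}). So $T$ vanishes on $W^3$ for a subspace $W$ of codimension at most $5a$. We also use Warning's theorem: if polynomials over $\F_p$ whose degrees sum to $\delta$ have a common zero, then their common zeros have density at least $p^{-\delta}$.

\emph{Case 1: $p$ is odd.} On $W$ the form $f$ is zero or, if $p=3$, the cube of a linear form. So \eqref{model} gives $a>16r$. If $\nabla f$ vanishes at $x,x+y,x+z,x+y+z$, then $H_f(y)z=0$. By Cauchy--Schwarz, $\{\nabla f=0\}$ therefore has density at most $p^{-a/4}<p^{-4r}$. Summing over $f$, the singular points of $\GG$ have density less than $p^{-3r}$. Warning's theorem now gives a non-singular zero modulo $p$, which lifts by Hensel's lemma.

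\emph{Case 2: $p=2$.} Call $x\in\F_2^n$ \emph{bad} for $f$ if $\nabla f(x)=0$ and $H_f(x)$ has rank less than $8r$. Suppose that the bad points have density at least $2^{-10r}$. Then $a\le18r$, and $W$ has codimension at most $90r$. Choose a bad $x_0$ such that bad points have density at least $2^{-10r}$ in $x_0+W$. By \eqref{grad}, $\beta(w,u)=\nabla f(w)\cdot u$ is bilinear on $W$, and $w$ lies in the left kernel of $T(x_0,\cdot,\cdot)+\beta$ whenever $x_0+w$ is bad. Hence $\beta$ has rank at most $18r$. In a basis of its left kernel, each coefficient of $f$ is a value of $T$ or of $\beta$, and so is zero. Thus $h_{\F_2}(f)\le108r$, contrary to \eqref{model}.

It follows that the points bad for some $f$ have density less than $2^{-9r}$. On $\{0,1\}^n$ the condition $4\mid g(x)$ says that $g(x)$ and $\binom{g(x)}2$ are even, and these are equations of degrees at most $3$ and $6$ over $\F_2$. By Warning's theorem there is $x$ with $\GG(x)\equiv0\pmod4$ which is not bad for any $f$.

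After a change of the forms by $GL_r(\Z_2)$, the gradients $\nabla g_j(x)$ are independent modulo $2$ for $j\le\rho$ and vanish modulo $2$ for $j>\rho$. We have
\[
g_j(x+2y)=g_j(x)+2\nabla g_j(x)\cdot y+4\,x\cdot\nabla g_j(y)+8g_j(y).
\]
Divide this by $2$ for $j\le\rho$ and by $4$ for $j>\rho$, and reduce modulo $2$. The first $\rho$ polynomials define an affine subspace of codimension $\rho$. The others are quadratic with polar forms $H_{g_j}(x)$, so on this subspace each of their combinations has a polar form of rank at least $6r$. Its normalized exponential sum is then at most $2^{-3r}$, and its gradient vanishes with probability at most $2^{-6r}$. Within the subspace the common zeros thus have density at least $2^{-r}-2^{-3r}$, and the singular points have density at most $2^{-5r}$. So there is a non-singular zero modulo $2$, and Hensel's lemma completes the proof.
\end{proof}

\section{From linear spaces to almost prime solutions.}

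We need primes in linear forms whose coefficients are as large as a power of the range. Call $a_1,\dots,a_k\in\Z^5$ \emph{$Q$-spread at scale $P$} if $|a_i|\le QP$ and, for all $i\ne j$, the $2\times2$ minors of $(a_i,a_j)$ have greatest common divisor at most $Q$ and largest absolute value at least $P^2/Q$.

\begin{lem}\label{primes}
Let $k\ge3$, let $a_1,\dots,a_k$ be $Q$-spread at a sufficiently large scale $P$, and put $T=P^4$. There are $\gg T^5(\log P)^{-k}$ vectors $t\in\Z^5$ with $|t|\ll T$ for which every $a_i\cdot t$ is a prime times a non-zero integer of size $O(1)$. All constants depend only on $k$ and $Q$.
\end{lem}

\begin{proof}
We first remove the local obstructions. The entries of each $a_i$ have greatest common divisor at most $Q$. Fix $e$ with $2^e>kQ$ and put $W=\prod_{p\le2kQ}p^e$. The proportion of $t$ with $p^e\mid a_i\cdot t$ is at most $Qp^{-e}<1/k$. So there is $t_0\in[0,W)^5$ with $p^e\nmid a_i\cdot t_0$ for all $i$ and all $p\mid W$. Put $c_i=\gcd(a_i\cdot t_0,W)$ and
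\[
\psi_i(u)=a_i\cdot(t_0+Wu)/c_i.
\]
The values of $\psi_i$ are integers coprime to $W$. For $p\nmid W$, the proportion of $u$ with $p\mid\prod\psi_i(u)$ is at most $k/p\le1/2$. The linear parts $b_i=(W/c_i)a_i$ are $QW^2$-spread.

Let $X$ be a large constant times $P^5$, let $z$ be as in Theorem \ref{Leng}, and extend $\Lambda$ evenly to $\Z$. Fix a smooth compactly supported $\chi\ge0$ equal to $1$ on $[0,1]^5$. Since $z=T^{o(1)}$, the fundamental lemma of sieve theory gives
\begin{equation}\label{sieve}
\sum_u\chi(u/T)\prod_i\Lambda_z(\psi_i(u))\gg T^5(\log z)^k\prod_{2kQ<p<z}\Big(1-\frac kp\Big)\gg T^5.
\end{equation}
To replace $\Lambda_z$ by $\Lambda$ it is enough, by telescoping and symmetry, to show that
\begin{equation}\label{vN}
\sum_u\chi(u/T)\prod_i\phi_i(\psi_i(u))=o(T^5)
\end{equation}
when $\phi_1=\Lambda-\Lambda_z$ and the other $\phi_i$ are $O(\log P)$ on $[-X,X]$. We adapt the generalized von Neumann argument of \cite{GT}.

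Let $q=O(1)$ be a common multiple of the greatest common divisors of the minors of $(b_1,b_j)$, $2\le j\le k$. Let $\mathcal I$ be the set of multiples of $q$ in $[0,P^5]$. We claim that for $j\ge2$ and $\nu\in\mathcal I$ there is $h_j(\nu)\in\Z^5$ with
\[
b_j\cdot h_j(\nu)=0,\qquad b_1\cdot h_j(\nu)=\nu,\qquad|h_j(\nu)|\ll T.
\]
Indeed, the vectors $b_{j\beta}\mathbf e_\alpha-b_{j\alpha}\mathbf e_\beta$ have size $O(P)$ and are orthogonal to $b_j$, and their products with $b_1$ are the minors of $(b_1,b_j)$. Write $\nu$ as an integer combination of these minors. The largest minor $\Delta$ has $|\Delta|\asymp P^2$. We may reduce the coefficients of the other minors modulo $\Delta$, after which the coefficient of $\Delta$ is $O(P^3)$. This proves the claim.

In \eqref{vN} replace $u$ by $u+\sum_{j\ge2}h_j(\nu_j)$ and average over $\nu_2,\dots,\nu_k\in\mathcal I$. Only $|u|\ll T$ contribute, and for these all values of the $\psi_i$ lie in $[-X,X]$. Now expand $\chi$ by Fourier inversion. For fixed $u$ and a fixed frequency we obtain an average of
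\[
\phi_1\big(\psi_1(u)+\nu_2+\dots+\nu_k\big)\prod_{j=2}^kB_j(\nu_2,\dots,\nu_k),
\]
where $B_j\ll\log P$ does not depend on $\nu_j$. Here we have used $k\ge3$ to absorb the exponential factors, each of which depends on a single $\nu_j$. The conditions $\nu_j\in\mathcal I$ can be absorbed in the same way, so we may let the $\nu_j$ run over a cyclic group of order $2^{k+2}X$. By the Gowers--Cauchy--Schwarz inequality the average is $\ll(\log P)^{k-1}\|\Lambda-\Lambda_z\|_{U^{k-1}[X]}$. As $\widehat\chi$ is integrable, Theorem \ref{Leng} gives \eqref{vN}.

Thus the sum in \eqref{sieve} is $\gg T^5$ with $\Lambda$ in place of $\Lambda_z$. Each $\psi_i$ takes a given value $O(T^4)$ times, so proper prime powers contribute $O(T^4P^{5/2}(\log P)^k)=o(T^5)$. The lemma follows with $t=t_0+Wu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We may assume $s>10^6R^2$. Put $K=432\cdot35^2R=529200R$. Let $Z$ be the kernel of the linear forms of $\FF$, and let $\GG$ be a basis of the span of the cubic forms restricted to $Z$. If $\GG$ is not $K$-stable, then for some $k\ge1$ we can pass to a subspace of codimension less than $Kk$ on which the dimension of this span drops by at least $k$. Repeating this, we reach a space $Z$ of dimension $n\ge s-KR$ on which $\GG$ is a $K$-stable system of $r\le R$ forms.

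Identify $Z\cap\Z^s$ with $\Z^n$. There are pairwise independent integral linear forms $l_1,\dots,l_k$, with $k\ge n\ge3$, such that each coordinate $x_i$ is a fixed integer multiple of one of them on $Z$.

\emph{Step 1: counting linear spaces.} Let $\GG^*$ consist of the $35r$ coefficients of $\GG(t_1v_1+\dots+t_5v_5)$, regarded as cubic forms in $v=(v_1,\dots,v_5)$. This system is $K/35$-stable. Indeed, a substitution $v_\alpha=\la_\alpha\ux$ maps the coefficient vectors of combinations of $\GG^*$ linearly to those of $\GG$, and $35$ suitable rational $\la$ together give an injective map. So one of them takes a given space of dimension $j$ to a space of dimension at least $j/35$, and it does not increase the codimension of a subspace on which the forms vanish.

Let $\VV$ be the set of integer zeros of $\GG^*$ with $|v|\le P$. Since $K/35\ge432\cdot35r$, Proposition \ref{local} and Theorem \ref{RM} give
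\[
|\VV|\asymp P^{5n-105r}.
\]
This count and the next one are trivial if $r=0$.

\emph{Step 2: most spaces are spread.} Put $a_i(v)=(l_i(v_1),\dots,l_i(v_5))$ and fix $i\ne j$. The pairs $(v,v')\in\VV^2$ with $a_i(v)=a_i(v')$ and $a_j(v)=a_j(v')$ are zeros of $70r$ cubic forms on a subspace of codimension $10$. Every complex combination of these forms has $h_\C\ge144\cdot35r-10>24\cdot70r$. By Theorem \ref{RM} there are $\ll|\VV|^2P^{-10}$ such pairs. Hence, by Cauchy--Schwarz, every $\mathcal B\subseteq\Z^{10}$ satisfies
\begin{equation}\label{L2}
\#\{v\in\VV:(a_i(v),a_j(v))\in\mathcal B\}\ll|\VV|\,\big(|\mathcal B|P^{-10}\big)^{1/2}.
\end{equation}
Take for $\mathcal B$ the pairs of vectors of size $O(P)$ which are not $Q$-spread. Their upper density as $P\to\infty$ tends to zero as $Q\to\infty$. This is clear for the condition on the size of the minors, and for divisibility of all minors by a high power of a fixed prime. For large primes it is Ekedahl's sieve \cite[Lemma 5.1]{Po}, applied to two distinct minors: the upper density of points at which two coprime polynomials share a prime factor larger than $Q'$ tends to zero as $Q'\to\infty$. By \eqref{L2} we can fix $Q$ so that, for all large $P$, the vectors $a_1(v),\dots,a_k(v)$ are $Q$-spread for at least half of the $v\in\VV$.

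\emph{Step 3: counting points.} For each such $v$, Lemma \ref{primes} gives $\gg T^5(\log P)^{-k}$ vectors $t$ with $|t|\ll T=P^4$ for which $\ux=\sum t_\alpha v_\alpha$ is a zero of $\FF$ of size $O(P^5)$ whose coordinates are bounded multiples of primes. It remains to allow for repetitions. Put
\[
\rho(t)=\#\{w\in\Z^5:|w|\le2P,\ t\cdot w=0\}.
\]
For primitive $w$ with $|w|\le2P$, the lattice orthogonal to $w$ has covolume $\asymp|w|$ and successive minima $O(|w|)$. So it contains $O(T^4/|w|)$ of our $t$. Therefore $\sum_t\rho(t)\ll T^5+T^4P^4\ll T^5$, and only $O(T^5(\log P)^{-k-1})$ vectors have $\rho(t)>(\log P)^{k+1}$.

Discard these. By averaging, one of the remaining $t$ serves for $\gg|\VV|(\log P)^{-k}$ tuples $v$. For this $t$ the map $v\mapsto\ux$ has fibres of size at most $\rho(t)^n$. Taking $P$ to be a small multiple of $N^{1/5}$, we conclude that
\[
\NN_\FF(N,Y)\gg N^{n-21r}(\log N)^{-O(1)}
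\]
for some $Y$. As $n-21r\ge s-529200R^2-21R$, the theorem follows.
\end{proof}

\section{Appendix: The two regularity lemmas.}

\begin{proof}[Proof of Proposition \ref{reg1}]
Start with $J=\emptyset$ and $\GG=\FF$. If (2) fails, some combination equals $\sum_{i\le h}u_iv_i$ with $h<H(n)$. Delete a form occurring in it and adjoin all the $u_i$ and $v_i$. If (3) fails, delete a linear form occurring in the offending combination and add the support of that combination to $J$. Both steps preserve (1), decrease $(r_d,\dots,r_1)$ lexicographically, and increase $n$ by at most $2H(n)$. The sequences of vectors $(r_d,\dots,r_1,|J|)$ obeying these rules form a finitely branching tree with no infinite path. By K\"onig's lemma the tree is finite, and this bounds $n$ in terms of $R,d,H$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reg2}]
Take $d$ odd, and start with $J_0=\emptyset$ and $\GG=\FF$. If (2) fails for some $\ell\ge3$, then a combination of $\GG^{(\ell)}$ is congruent to $\sum_{i\le h}u_iv_i$, where $h\le(R_\ell+2)^{B'}$ and we may suppose that each $u_i$ has odd degree. Delete a form occurring in the combination and adjoin the $u_i$. If (3) fails, add the support of the offending combination to $J_0$, set these variables to zero in all forms, and delete a linear form occurring in the combination. Both steps preserve (1), and (3) implies (2) for $\ell=1$.

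Let $n_\ell$ be the number of forms of degree at least $\ell$ which ever enter the system, counting a form and its restrictions as one. Then $n_d\le R$ and $n_{\ell-2}\le R+n_\ell(n_\ell+2)^{B'}$, so $n_1\le(2R)^{O_{d,B'}(1)}$. Every step deletes a form. Hence the process ends, with $|\GG|\le n_1$ and $|J_0|\le2n_1^2$.
\end{proof}

\end{document}
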